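\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cla}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\idle}{\mathrm{idle}}

\title{On the optimality problem for classical entanglement percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a quantum network in which every edge of a graph carries the same partially entangled pure state. Classical entanglement percolation converts each edge separately into a singlet, so it entangles distant vertices exactly when bond percolation connects them. Better protocols are known on particular lattices, and the problem is whether one exists on every lattice. We prove that one exists on every graph of bounded degree with $p_c<1$: long-distance entanglement is possible strictly below the percolation threshold. The gain is explicit, and on the honeycomb lattice the threshold is at most $(\sqrt5-1)/2$.
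\end{abstract}

\section{Introduction}
We study the entanglement percolation problem of Ac\'in, Cirac and Lewenstein \cite{ACL} (see \cite{review} for a survey). Let $G=(V,E)$ be a finite or countable simple graph with degrees at most $\Delta$, where $\Delta\geq2$. Each vertex is a laboratory. Given $0<p<1$, the two endpoints of each edge share a pair of qubits in the state
\[
\ket{\psi_p}=\sqrt{1-p/2}\,\ket{00}+\sqrt{p/2}\,\ket{11},
\]
and the state of the network is the tensor product over the edges. A \emph{protocol} is a finite sequence of local quantum operations and classical communication. A \emph{singlet} is a maximally entangled pair of qubits.

A local measurement, called \emph{filtering}, turns $\psi_p$ into a singlet with probability $p$, and no two-party protocol does better \cite{Vidal}. A path of singlets can be turned with certainty into a singlet between its ends, by teleportation. \emph{Classical entanglement percolation} (CEP) filters every edge and then uses such a path. It links two sets of vertices $A$ and $B$ with probability $\Prob_p[A\leftrightarrow B]$, where $\Prob_p$ is Bernoulli bond percolation with each edge open with probability $p$.

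\begin{defn}
For disjoint $A,B\subset V$, let $S_p(A,B)$ be the supremum, over all protocols, of the probability of producing a singlet between a vertex of $A$ and a vertex of $B$, with success and the two vertices announced. If $G$ is infinite and connected, fix $o\in V$, let $B_n$ be the set of vertices at distance at least $n$ from $o$, and put
\[
p_{\rm ent}=\inf\Big\{p:\inf_{n\geq2}S_p(o,B_n)>0\Big\},\qquad
p'_{\rm ent}=\inf\Big\{p:\inf_{x\neq y}S_p(x,y)>0\Big\}.
\]
Define $p_c$ and $p'_c$ in the same way with connection probabilities under $\Prob_p$ in place of $S_p$. An empty infimum is taken to be $1$.
\end{defn}

Thus $p_c$ is the usual percolation threshold. On $\Z^d$ and other Euclidean lattices $p'_c=p_c$, by uniqueness of the infinite cluster and the Harris inequality. We prove the following comparison.

\begin{theorem}\label{thm:main}
Let $0<p<1$ and
\begin{equation}\label{eq:delta}
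\delta=\frac{p(1-p)^{\Delta-1}}{132\,\Delta^4}.
\end{equation}
For every graph with degrees at most $\Delta$, and all sets of vertices $A,B$ at distance at least $2$,
\[
S_p(A,B)\geq\Prob_{p+\delta}[A\leftrightarrow B].
\]
\end{theorem}

\begin{cor}\label{cor:threshold}
Let $G$ be infinite, connected and of bounded degree. If $p_c<1$, then $p_{\rm ent}<p_c$. If $p'_c<1$, then $p'_{\rm ent}<p'_c$.
\end{cor}

So there is no lattice with a nontrivial percolation threshold on which CEP attains the optimal threshold. The optimality of CEP was first questioned in \cite{ACL}, where it was beaten on the honeycomb lattice with doubled edges. More examples were obtained in \cite{PCALW,LWL} by transforming one lattice into another with a lower threshold, and in \cite{CC} for random networks. The closest earlier work is \cite{multi}, which uses multipartite states to lower the threshold on a list of regular lattices, with numerical estimates of the new thresholds. The concurrence percolation of \cite{MGH} also predicts a general advantage, but outside series-parallel networks it rests on an approximate reduction rule. To our knowledge, no proof covering all lattices was available. Theorem \ref{thm:main} assumes no symmetry or planarity, and uses no information about the value of $p_c$.

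We do not determine $p_{\rm ent}$, and we do not treat unbounded degrees. However, the exponential factor in \eqref{eq:delta} is the best possible one in Theorem \ref{thm:main}.

\begin{prop}\label{prop:sharp}
Fix $0<p<1$. For all large $\Delta$ there is a graph of maximum degree $\Delta$, with vertices $x,y$ at distance $2$, such that $S_p(x,y)<\Prob_q[x\leftrightarrow y]$ whenever $p+3(1-p)^{\Delta-1}<q\leq1$.
\end{prop}

On a given lattice the same local operation can gain much more than \eqref{eq:delta}. The honeycomb lattice with single edges has $p_c=1-2\sin(\pi/18)=0.6527\ldots$ \cite{Wierman}.

\begin{prop}\label{prop:honeycomb}
On the honeycomb lattice, $p_{\rm ent}\leq(\sqrt5-1)/2=0.6180\ldots$.
\end{prop}

\begin{rem}
The restriction to qubits loses nothing. A finite-dimensional pure state whose largest squared Schmidt coefficient is $\lambda\in(\frac12,1)$ has optimal singlet conversion probability $p=2(1-\lambda)$ \cite{Vidal}. Its vector of squared Schmidt coefficients is majorized by $(\lambda,1-\lambda)$, so Nielsen's theorem \cite{Nielsen} converts it into $\psi_p$ with certainty. Hence Theorem \ref{thm:main} holds when the edges carry any such state.
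\end{rem}

\section{Enhancement}\label{sec:enh}
The protocol rests on one observation. Suppose a vertex postpones the filtering of two of its edges, and all its other edges fail. Then the vertex is useful only for joining the far ends of the two remaining edges. Filtering both achieves this with probability $p^2$, whereas the entanglement swapping of Bose, Vedral and Knight \cite{BVK} achieves it with probability $p$. In percolation terms, a dangling end of a cluster grows by one edge at no cost. We now turn this into an enhancement of bond percolation.

Let $G$ be finite, and fix $A,B$ at distance at least $2$. Given $q,s\in[0,1]$, let $\Prob_{q,s}$ be the law of the following independent variables.
\begin{enumerate}
\item Each edge $e$ is \emph{open}, written $\omega(e)=1$, with probability $q$. Otherwise $\omega(e)=0$.
\item Each vertex $v$ has a label $\xi(v)$. If $v\in A\cup B$ or $v$ has degree less than $2$, then $\xi(v)=\idle$. Otherwise $\xi(v)=\idle$ with probability $\frac12$, and with probability $\frac12$ it is a uniformly chosen ordered pair of distinct neighbours of $v$.
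\item Each vertex $v$ has $\eta(v)=1$ with probability $s$. Otherwise $\eta(v)=0$.
\end{enumerate}

\begin{defn}\label{def:enh}
A vertex $v$ is a \emph{relay} if $\eta(v)=1$ and $\xi(v)=(u,w)$ with $\xi(u)=\xi(w)=\idle$. We then say that $uv$ and $vw$ are \emph{reserved} by $v$. If in addition $uv$ is open in $\omega$ and every other edge at $v$ is closed in $\omega$, we say that $v$ \emph{adds} the edge $vw$. The configuration $\tilde\omega$ consists of the open edges of $\omega$ and all added edges. Let $\mathcal E$ be the event that $\tilde\omega$ connects $A$ to $B$.
\end{defn}

\begin{rem}\label{rem:local}
The event $\mathcal E$ is increasing in $\eta$, but we do not use or claim monotonicity in $\omega$. An edge added by $v$ is incident to $v$. Whether $v$ adds an edge, and which one, depends only on $\eta(v)$, the labels of $v$ and its neighbours, and the values of $\omega$ on the edges at $v$.
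\end{rem}

The labels keep different relays from competing for the same qubits.

\begin{lemma}\label{lem:separate}
If $v$ and $v'$ are distinct relays, then no edge reserved by $v'$ is incident to $v$.
\end{lemma}
\begin{proof}
Such an edge joins $v'$ to a vertex labelled $\idle$, and $v$ is neither of these.
\end{proof}

The next proposition says that the enhancement is worth a definite increase of the edge density. We prove it in Appendix \ref{app:ineq} by the method of Aizenman and Grimmett \cite{AG}. Their general theorem does not cover arbitrary graphs, and its combinatorial step is delicate even on $\Z^d$ \cite{BBR}, so we give the whole argument.

\begin{prop}\label{prop:compare}
Let $0<p<1$, let $s_0=p/(4\Delta^2)$, and let $\delta$ be given by \eqref{eq:delta}. Then
\[
\Prob_{p,s_0}[\mathcal E]\geq\Prob_{p+\delta}[A\leftrightarrow B].
\]
\end{prop}

We also need the swapping lemma, whose short proof we recall.

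\begin{lemma}[\cite{BVK}]\label{lem:swap}
Suppose the edges $uv$ and $vw$ are both in the state $\psi_p$. There is a protocol using only these two edges that produces a singlet between $u$ and $w$ with probability $p$.
\end{lemma}
\begin{proof}
Write $a=1-p/2$ and $b=p/2$. The vertex $v$ measures its two qubits in the Bell basis. The outcomes $(\ket{01}\pm\ket{10})/\sqrt2$ have total probability $2ab$, and they leave $u,w$ with a singlet. The outcomes $(\ket{00}\pm\ket{11})/\sqrt2$ have total probability $a^2+b^2$, and they leave a state proportional to $a\ket{00}\pm b\ket{11}$. Filtering turns this state into a singlet with probability $2b^2/(a^2+b^2)$. The total probability of success is $2ab+2b^2=2b=p$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\begin{proof}[Proof of Theorem \ref{thm:main}]
A protocol on a subgraph is also a protocol on $G$, and connection probabilities converge along an exhaustion of $G$ by finite subgraphs. We may therefore assume that $G$ is finite. By Proposition \ref{prop:compare}, it is enough to give a protocol that succeeds with probability at least $\Prob_{p,s_0}[\mathcal E]$.

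The vertices sample $\xi$ and $\eta$, with $s=s_0$, and determine the relays. They then act in two rounds, during which we define a configuration $\omega$.
\begin{enumerate}
\item Every unreserved edge $e$ is filtered. Let $\omega(e)$ be the indicator of success. Call a relay \emph{stranded} if none of the unreserved edges at it has succeeded.
\item Let $v$ be a relay with $\xi(v)=(u,w)$. If $v$ is not stranded, then $uv$ and $vw$ are filtered, and $\omega(uv),\omega(vw)$ are the indicators of success. If $v$ is stranded, the protocol of Lemma \ref{lem:swap} is applied to these two edges. In this case $\omega(uv)$ is the indicator of its success, and $\omega(vw)$ is an auxiliary independent Bernoulli variable of parameter $p$.
\end{enumerate}
By Lemma \ref{lem:separate}, different relays reserve different edges, so the second round is well defined. The same lemma shows that every edge at a relay, apart from its own two, is filtered in the first round.

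\begin{cla}\label{cla:law}
The triple $(\omega,\xi,\eta)$ has law $\Prob_{p,s_0}$.
\end{cla}
\begin{proof}
Condition on $\xi$ and $\eta$. The initial state is a product over the edges, so the first round gives independent Bernoulli variables of parameter $p$ and leaves the reserved edges untouched. Condition on these variables too, which determines the stranded relays. The operations of the second round act on disjoint pairs of edges. For a relay of either kind they give two independent Bernoulli variables of parameter $p$, by Lemma \ref{lem:swap} in the stranded case. Hence $\omega$ has law $\Prob_p$ given $\xi$ and $\eta$.
\end{proof}

\begin{cla}\label{cla:path}
On $\mathcal E$, the singlets produced in the two rounds contain a path from $A$ to $B$.
\end{cla}
\begin{proof}
Let $\gamma$ be a self-avoiding path from $A$ to $B$ in $\tilde\omega$. Suppose that $\gamma$ visits a stranded relay $v$, with $\xi(v)=(u,w)$. Since $v\notin A\cup B$, it is an interior vertex of $\gamma$. All unreserved edges at $v$ are closed in $\omega$, and by Lemma \ref{lem:separate} the only edge at $v$ that can be added is $vw$. Thus $\gamma$ uses both $uv$ and $vw$, and $\omega(uv)=1$. This means that the second round has produced a singlet between $u$ and $w$. Replace these two edges of $\gamma$ by that singlet. As $u$ and $w$ are not relays, the replacements for different stranded relays do not overlap.

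A remaining edge of $\gamma$ is not incident to a stranded relay. Only stranded relays add edges, so this edge is open in $\omega$, and it has been filtered successfully. We have obtained the required path of singlets.
\end{proof}

On $\mathcal E$, the vertices teleport along the path of Claim \ref{cla:path} and obtain a singlet between a vertex of $A$ and a vertex of $B$. By Claim \ref{cla:law} this happens with probability $\Prob_{p,s_0}[\mathcal E]$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
Counting self-avoiding paths gives $p'_c\geq p_c\geq1/\Delta$. The quantity $\delta=\delta(p)$ is positive and continuous on $(0,1)$. Hence, if $p_c<1$, some $p<p_c$ has $p+\delta>p_c$. For this $p$, Theorem \ref{thm:main} gives
\[
\inf_{n\geq2}S_p(o,B_n)\geq\inf_{n\geq2}\Prob_{p+\delta}[o\leftrightarrow B_n]>0,
\]
so $p_{\rm ent}\leq p<p_c$. The second assertion follows in the same way, using $S_p(x,y)\geq p$ when $x$ and $y$ are adjacent.
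\end{proof}

\section{Proofs of Propositions \ref{prop:sharp} and \ref{prop:honeycomb}}
\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Take the complete graph on $\Delta$ vertices, choose two of its vertices $x$ and $z$, and attach a new vertex $y$ to $z$ by one edge. Regard all vertices other than $y$ as a single party. This party shares only one copy of $\psi_p$ with $y$, so the optimality of filtering gives $S_p(x,y)\leq p$.

Let $q\geq p$. If $x$ is not connected to $z$, then the complete graph has a closed cut separating them. Summing over the size $k$ of the side containing $x$, and using the symmetry between $k$ and $\Delta-k$, we get
\[
\Prob_q[x\not\leftrightarrow z]\leq\sum_{k=1}^{\Delta-1}\binom{\Delta-2}{k-1}(1-p)^{k(\Delta-k)}
\leq2\sum_{1\leq k\leq\Delta/2}\Delta^{k-1}(1-p)^{k(\Delta-k)}.
\]
For $1\leq k\leq\Delta/2$ we have $k(\Delta-k)\geq(\Delta-1)+(k-1)(\Delta/2-1)$. Once $\Delta(1-p)^{\Delta/2-1}\leq\frac13$, the right side above is therefore at most $3(1-p)^{\Delta-1}$. It follows that
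\[
\Prob_q[x\leftrightarrow y]=q\,\Prob_q[x\leftrightarrow z]\geq q-3(1-p)^{\Delta-1},
\]
which exceeds $p$ in the stated range of $q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:honeycomb}]
We use the following case of the theorem of Bollob\'as and Riordan on self-dual hyperlattices \cite{BR}. Let each upward triangle of the triangular lattice independently join all three of its corners with probability $\alpha$, join exactly one given pair with probability $\beta$ (the same for each pair), and join none with probability $\kappa$. Here $\alpha,\beta,\kappa>0$ and $\alpha+3\beta+\kappa=1$. If $\alpha>\kappa$, then the origin lies in an infinite cluster with positive probability.

The bipartition class of $o$ in the honeycomb lattice is the vertex set of a triangular lattice, and the other class consists of the centres of the upward triangles. Each centre filters one of its three edges, chosen uniformly. If this succeeds, it filters the other two. If it fails, it applies Lemma \ref{lem:swap} to the other two. Say that two corners of the triangle are joined if the resulting singlets connect them. Different triangles use disjoint edges, so we obtain the model above with $\beta>0$ and
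\[
\alpha=p^3,\qquad\kappa=p(1-p)^2+(1-p)^2.
\]
Thus $\alpha-\kappa=p^2+p-1$, which is positive for $p>(\sqrt5-1)/2$. If the cluster of $o$ is infinite, then for every $n$ the finitely many centres within distance $n$ of $o$ produce a path of singlets from $o$ to $B_n$. Hence $\inf_nS_p(o,B_n)>0$ for these $p$.
\end{proof}

\appendix
\section{The differential inequality}\label{app:ineq}
We prove Proposition \ref{prop:compare} in the notation of Section \ref{sec:enh}. The function $\theta(q,s)=\Prob_{q,s}[\mathcal E]$ is a polynomial, and $\theta(q,0)=\Prob_q[A\leftrightarrow B]$. We take $0<q<1$ and $0\leq s<1$, and abbreviate $\Prob_{q,s}$ to $\Prob$.

For an edge $e$, let $P_e$ be the event that $\mathcal E$ holds when $\omega(e)$ is set to $1$ and fails when it is set to $0$. For a vertex $v$, define $P_v$ in the same way using $\eta(v)$. Differentiating the product measure, and recalling that $\mathcal E$ is increasing in $\eta$, gives
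\begin{equation}\label{eq:russo}
\frac{\partial\theta}{\partial q}\leq\sum_{e\in E}\Prob[P_e],\qquad
\frac{\partial\theta}{\partial s}=\sum_{v\in V}\Prob[P_v].
\end{equation}

We will use one consequence of independence several times. Fix some coordinates of $(\omega,\xi,\eta)$, and fix values for them which have joint probability $\pi>0$. If overwriting these coordinates by these values maps an event $X$ into an event $Y$, then
\begin{equation}\label{eq:overwrite}
\Prob[X]\leq\pi^{-1}\Prob[Y].
\end{equation}

Let $N_e$ be the set of vertices within distance $2$ of an endpoint of $e$. Then
\[
|N_e|\leq2\big(1+(\Delta-1)+(\Delta-1)^2\big)\leq2\Delta^2.
\]
A given vertex belongs to $N_e$ for at most $\Delta\big(1+(\Delta-1)+(\Delta-1)^2\big)\leq\Delta^3$ edges $e$. Put
\[
R_e=P_e\cap\{\eta(z)=0\text{ for all }z\in N_e\}.
\]

\begin{cla}\label{cla:off}
For every edge $e$,
\[
\Prob[P_e]\leq(1-s)^{-2\Delta^2}\Big(\Prob[R_e]+\frac sq\sum_{z\in N_e}\Prob[P_z]\Big).
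\]
\end{cla}
\begin{proof}
List $N_e$ as $z_1,\dots,z_k$. Starting from a configuration in $P_e$, set $\omega(e)=1$, so that $\mathcal E$ holds. Then set $\eta(z_1),\dots,\eta(z_k)$ to $0$ in turn. Let $X_i\subset P_e$ be the event that $\mathcal E$ first fails at step $i$, and let $X_0\subset P_e$ be the event that it never fails.

On $X_i$ with $i\geq1$ we must have $\eta(z_i)=1$. Setting $\omega(e)=1$ and $\eta(z_1)=\dots=\eta(z_{i-1})=0$ maps $X_i$ into $P_{z_i}\cap\{\eta(z_i)=1\}$. The event $P_{z_i}$ does not depend on $\eta(z_i)$, so \eqref{eq:overwrite} gives
\[
\Prob[X_i]\leq q^{-1}(1-s)^{-k}\,s\,\Prob[P_{z_i}].
\]
On $X_0$, after $\eta$ is set to $0$ on $N_e$, the event $\mathcal E$ still holds with $\omega(e)=1$. It still fails with $\omega(e)=0$, by monotonicity in $\eta$. So this overwriting of $\eta$ maps $X_0$ into $R_e$, and $\Prob[X_0]\leq(1-s)^{-k}\Prob[R_e]$. Adding these bounds proves the claim.
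\end{proof}

\begin{cla}\label{cla:surgery}
We have
\[
\sum_{e\in E}\Prob[R_e]\leq8\Delta^2(1-q)^{1-\Delta}\sum_{v\in V}\Prob[P_v].
\]
\end{cla}
\begin{proof}
Take a configuration in $R_e$. Let $\tilde\omega^0$ and $\tilde\omega^1$ be the enhanced configurations with $\omega(e)$ set to $0$ and to $1$. No vertex of $N_e$ is a relay, so $\tilde\omega^1=\tilde\omega^0\cup\{e\}$ by Remark \ref{rem:local}. There is a self-avoiding path $\gamma$ from $A$ to $B$ in $\tilde\omega^1$ that meets $A\cup B$ only at its ends. It uses $e$, since $\tilde\omega^0$ does not connect $A$ to $B$. It has at least two edges, so some endpoint $v$ of $e$ is an interior vertex of $\gamma$. Write $e=vw$, and let $u$ be the other neighbour of $v$ on $\gamma$. The edge $uv$ is open in $\omega$, because neither $u$ nor $v$ is a relay.

For $v\notin A\cup B$ and distinct neighbours $u,w$ of $v$, let $R_{u,v,w}$ be the event that $R_{vw}$ occurs and some such path uses $uv$ and $vw$. We have shown that
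\begin{equation}\label{eq:triples}
\sum_{e\in E}\Prob[R_e]\leq\sum_{(u,v,w)}\Prob[R_{u,v,w}].
\end{equation}

Fix such a triple. Overwrite a configuration of $R_{u,v,w}$ as follows: close every edge at $v$ except $uv$, and set $\xi(u)=\xi(w)=\idle$ and $\xi(v)=(u,w)$. These values have joint probability at least
\[
(1-q)^{\Delta-1}\cdot\frac14\cdot\frac1{2\Delta^2}.
\]
The vertices $u,v,w$ and all their neighbours lie in $N_{vw}$, where $\eta=0$. By Remark \ref{rem:local}, the set of added edges does not change, and it contains no edge at $v$. Hence the new enhanced configuration is $\tilde\omega^0$ with the edges at $v$ other than $uv$ removed. It does not connect $A$ to $B$, but it contains every edge of $\gamma$ except $vw$. If we now set $\eta(v)=1$, then $v$ becomes a relay and adds $vw$, so $\mathcal E$ holds.

The overwriting therefore maps $R_{u,v,w}$ into $P_v\cap\{\xi(v)=(u,w)\}$. By \eqref{eq:overwrite},
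\[
\Prob[R_{u,v,w}]\leq8\Delta^2(1-q)^{1-\Delta}\,\Prob\big[P_v\cap\{\xi(v)=(u,w)\}\big].
\]
For fixed $v$ the events on the right are disjoint, so summing and using \eqref{eq:triples} proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
By \eqref{eq:russo} and Claims \ref{cla:off} and \ref{cla:surgery},
\[
\frac{\partial\theta}{\partial q}\leq(1-s)^{-2\Delta^2}\Big(8\Delta^2(1-q)^{1-\Delta}+\frac{s\Delta^3}{q}\Big)\frac{\partial\theta}{\partial s}.
\]
Let $p\leq q\leq p+\delta$ and $0\leq s\leq s_0$. Then $(1-s)^{2\Delta^2}\geq1-2\Delta^2s_0\geq\frac12$ and $s\Delta^3/q\leq\Delta/4$. Since $\delta\leq(1-p)/(2\Delta)$, we also have $(1-q)^{\Delta-1}\geq\frac12(1-p)^{\Delta-1}$. In this rectangle, therefore,
\[
\frac{\partial\theta}{\partial q}\leq K\frac{\partial\theta}{\partial s},\qquad K=33\Delta^2(1-p)^{1-\Delta}.
\]
By \eqref{eq:delta} we have $K\delta=s_0$. The function $t\mapsto\theta(p+t,s_0-Kt)$ is thus non-increasing on $[0,\delta]$, and
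\[
\Prob_{p,s_0}[\mathcal E]=\theta(p,s_0)\geq\theta(p+\delta,0)=\Prob_{p+\delta}[A\leftrightarrow B].\qedhere
\]
\end{proof}

\end{document}
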